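# A global fluctuation theorem for anharmonic systems in non-equilibrium baths with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a driven particle in an anharmonic potential, coupled to a Gaussian bath that violates the fluctuation-dissipation relation. Zamponi, Bonetto, Cugliandolo and Kurchan proposed an entropy production in which the work done at frequency $\omega$ is divided by an effective temperature $T(\omega)$. They derived a fluctuation relation for it, assuming short memory, the existence of the large deviation function and negligible boundary terms. We prove a full large deviation principle and the fluctuation relation on the whole real line. The potential may be non-convex, the drive and the mass are arbitrary, and the memory may decay as an integrable power law. The mean entropy production is strictly positive unless the temperature is constant and the drive conservative. Finally, the dissipative and potential contributions obey a joint fluctuation relation, but an explicit example shows that both can violate the separate relations.

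## I. Introduction

A probe immersed in a glass or in an active suspension feels a friction and a noise that are not tied by the fluctuation-dissipation theorem. Their ratio defines a frequency-dependent temperature [1]. Zamponi, Bonetto, Cugliandolo and Kurchan [2] asked whether the fluctuation theorem survives in such a bath. They solved the harmonic problem and gave a formal argument for general forces. Here we treat the anharmonic problem rigorously.

### A. The fluctuation theorem

Let $S_\tau$ be the entropy produced in a time $\tau$. The fluctuation theorem [3,4] has two parts:

- a large deviation principle, $\mathbb P(S_\tau\approx s\tau)\approx e^{-\tau I(s)}$;
- the fluctuation relation, $I(-s)=I(s)+s$.

It is called *global* if it holds for all $s$. In an unbounded phase space this is delicate, because boundary terms with exponential tails can break the relation at large $s$ [5]. The proofs known to us for nonlinear Langevin equations [6–9] use the Markov property, which is lost when the bath has memory.

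### B. The effective temperature

With $T^{-1}(t)$ the inverse Fourier transform of $1/T(\omega)$, the functional of Ref. [2] is

$$\int_0^\tau\!\!\int_0^\tau dt\,dt'\;T^{-1}(t-t')\,\dot r_t\cdot\big[h(r_{t'})-\nabla V(r_{t'})\big].$$

It has a dissipative part $S^{diss}$, due to the drive $h$, and a potential part $S^V$. For anharmonic $V$, three questions were left open.

(i) Does the large deviation function exist, and for which fluctuations and which memory kernels can boundary terms be dropped?

(ii) When is the mean entropy production, which normalizes the fluctuations, nonzero?

(iii) Do the two parts satisfy the relation separately? The simulations of Ref. [2] suggested that $S^{diss}$ does, and this was conjectured for uncorrelated parts. The case of $S^V$ was posed as an open problem.

### C. Summary and structure of the paper

Section II defines the model and answers these questions in three theorems. Section III controls the boundary terms. Section IV proves that the large deviation function exists, and Section V proves its symmetry. Section VI concerns positivity, and Section VII gives the counterexample. Earlier work is discussed in the conclusions. Moment bounds and one integral are left to the appendices.

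## II. Entropy production

### A. The model

For $r\in\mathbb R^d$, $m\ge0$ and $F=h-\nabla V$, we consider

$$m\ddot r_t+\gamma\dot r_t+\int_{-\infty}^t dt'\,g_s(t-t')\dot r_{t'}=F(r_t)+\sqrt D\,\dot W_t+\eta_t .\tag{1}$$

Here $W$ is a standard Brownian motion, $\gamma,T_f>0$, $D=2\gamma T_f$ and $\beta=1/T_f$. The noise $\eta$ is centered, stationary, Gaussian and independent of $W$, with $\mathbb E\,\eta^i_t\eta^j_0=\delta_{ij}\nu_s(t)$. No relation between $g_s$ and $\nu_s$ is imposed. We assume:

**(H1)** $V$ and $h$ are smooth and $\nabla h$ is bounded. For some $q>2$, $\;r\cdot\nabla V\ge c|r|^q-C$ and $|\nabla^2V|\le C(1+|r|)^{q-2}$.

**(H2)** On $[0,\infty)$, $g_s$ and $\nu_s$ are $C^2$ and integrable together with their first two derivatives, and $\int_0^\infty t|g_s'|\,dt<\infty$.

These conditions allow multi-well potentials and kernels $(1+|t|)^{-a}$ with any $a>1$. They also cover the quartic model simulated in Ref. [2]. Throughout, $c$ and $C$ are positive constants that may change from line to line.

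The memory term is understood, after an integration by parts, as $\mu*r$ with $\mu=g_s(0)\delta+g_s'1_{t>0}$. We write $v=\dot r$ and $H=\frac m2|v|^2+V$. The state $x$ is $(r,v)$ if $m>0$ and $r$ if $m=0$.

We use a filtration $\mathcal F_t$ for which $W$ is Brownian, while $x_0$, the history $(r_t)_{t<0}$ and the whole path $\eta$ are $\mathcal F_0$-measurable. The history may be correlated with $\eta$. An initial condition is *admissible* if, for some $\theta>0$,

$$\mathbb E\,e^{\theta H(x_0)}+\sup_{t<0}\mathbb E\,e^{\theta V(r_t)}<\infty .$$

A *stationary state* is a solution on the whole time axis with $(r,\dot W,\eta)$ jointly stationary and $\mathbb E|r_0|^2<\infty$. Appendix A shows that stationary states exist and are all admissible. We do not need their uniqueness.

### B. Definition and main results

Put $f_s(t)=g_s(|t|)$ and $\hat f(\omega)=\int e^{-i\omega t}f(t)dt$. The effective temperature is given by

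$$\frac1{T(\omega)}=\frac{2\gamma+\hat f_s(\omega)}{D+\hat\nu_s(\omega)}=\beta+\hat b(\omega),\qquad\text{so that}\qquad Db+\nu_s*b=f_s-\beta\nu_s.\tag{2}$$

By Wiener's lemma, $1/(D+\hat\nu_s)$ is the transform of $\delta/D$ plus an integrable function. Hence $b$ is even, $b$ and $b'$ are bounded and integrable, and $b''$ is a multiple of $\delta$ plus an integrable function. We define

$$\begin{aligned}
S^{diss}_\tau&=\beta\int_0^\tau h(r_t)\circ dr_t+\int_0^\tau\!\!\int_0^\tau b(t-t')\,h(r_{t'})\cdot dr_t\,dt',\\
S^V_\tau&=-\int_0^\tau\!\!\int_0^\tau b(t-t')\,\nabla V(r_{t'})\cdot dr_t\,dt',
\end{aligned}\tag{3}$$

where $\circ$ denotes the Stratonovich integral. Let $\mathbf S_\tau=(S^{diss}_\tau,S^V_\tau)$ and $S_\tau=S_\tau^{diss}+S_\tau^V$. This is the functional of Ref. [2] without the total derivative $-\beta[V(r_\tau)-V(r_0)]$. Removing that term follows the empirical prescription given there, and no other subtraction will be needed.

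**Theorem 1.** *Assume (H1) and (H2). For every admissible initial condition and every $\boldsymbol\lambda\in\mathbb R^2$, the limit*

$$\phi(\boldsymbol\lambda)=-\lim_{\tau\to\infty}\tau^{-1}\ln\mathbb E\,e^{-\boldsymbol\lambda\cdot\mathbf S_\tau}$$

*exists, is finite and does not depend on the initial condition. The variables $\mathbf S_\tau/\tau$ satisfy the full large deviation principle with the good convex rate function $I(\mathbf s)=\sup_{\boldsymbol\lambda}[\phi(\boldsymbol\lambda)-\boldsymbol\lambda\cdot\mathbf s]\in[0,\infty]$. For all $\boldsymbol\lambda$ and $\mathbf s$,*

$$\phi(\lambda_1,\lambda_2)=\phi(1-\lambda_1,1-\lambda_2),\qquad I(-\mathbf s)=I(\mathbf s)+s_1+s_2.\tag{4}$$

By contraction, $S_\tau$ satisfies the global fluctuation theorem. In a stationary state, write $(\sigma^{diss}_+,\sigma^V_+)=\lim\mathbb E\,\mathbf S_\tau/\tau$ and $\sigma_+=\sigma_+^{diss}+\sigma^V_+$. In the usual variable $p=S_\tau/\tau\sigma_+$, the large deviation function then obeys $\zeta(p)=\zeta(-p)+p\sigma_+$ for every real $p$.

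**Theorem 2.** *Assume (H1) and (H2). If $T(\omega)\equiv T_f$ and $h$ is a gradient, then $\sigma_+=0$. In all other cases $\sigma_+>0$ in every stationary state.*

For the third result take $d=2$, identify $r$ with $z\in\mathbb C$, and set

$$m=0,\quad\gamma=T_f=1,\quad V=\tfrac12|z|^2+\tfrac\chi4|z|^4,\quad h=i\alpha z,\quad g_s=\gamma_se^{-t},\quad\nu_s=T_s\gamma_se^{-|t|}.\tag{5}$$

This belongs to the family of rotationally invariant two-bath models of Ref. [2].

**Theorem 3.** *Let $0<\alpha\le1$. Choose $T_s-1$, then $\gamma_s$, then $\chi$ positive and small enough. Then $\sigma^V_+<0<\sigma_+^{diss}$, and neither $S^V$ nor $S^{diss}$ satisfies the fluctuation relation. For $S^{diss}$ it already fails at $p=1$.*

## III. Boundary terms

Let $\Phi=1+m|v|^2+|r|^q$. Put $U=\Phi$ if $m>0$ and $U=1+|r|^{2q-2}$ if $m=0$. For integers $n\ge0$ define

$$Z_n=\sup_{[n,n+1]}\big(\Phi+|W-W_n|^2\big)+\int_n^{n+1}\big(U+|\eta|^2+|\mu*r|^2\big)dt,\qquad \mathcal Z_\tau=\sum_{0\le n\le\tau}Z_n\ge\tau.$$

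**Lemma 1.** *For each admissible initial condition there are $\theta,C>0$ such that*

$$\sup_n\mathbb E\,e^{\theta Z_n}\le C,\qquad\mathbb E\,e^{\theta\mathcal Z_\tau}\le e^{C\tau}\quad(\tau\ge1).$$

*This holds for any measure $\mu$ on $[0,\infty)$ with $\int(1+t)\,d|\mu|<\infty$ and any centered stationary Gaussian $\eta$ with bounded spectral density. The constants are uniform when that integral, the spectral density and the variance of $\eta$ are uniformly bounded.*

The proof is in Appendix A. We call a functional $o(\mathcal Z)$ if, for every $\varepsilon>0$, its modulus is at most $\varepsilon\mathcal Z_\tau$ once $\tau$ exceeds a non-random threshold. By Lemma 1 and Jensen's inequality, all exponential moments of such a functional are $e^{o(\tau)}$.

We use two estimates. First, since $q>2$,

$$R_n:=\sup_{[n,n+1]}|r|^2\le Z_n^{2/q}\le\varepsilon Z_n+C_\varepsilon .\tag{6}$$

Thus $\max_{n\le\tau}R_n=o(\mathcal Z)$. So is $\sum_{n\le\tau}w_nR_n$, for bounded non-random weights with sum $o(\tau)$.

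Second, let $f$ be any of $\dot r$, $m\ddot r$, $h(r)$, $F(r)$, $\nabla V(r)$. By Eq. (1), $|\int_n^tf|\le CZ_n^{1/2}$ for $t\in[n,n+1]$. Writing $(\psi,f)=\int_0^\tau\psi\cdot f\,dt$ and integrating by parts on each unit interval, we get

$$\Big|\int_n^{t}\psi\cdot f\Big|\le C\|\psi\|_{H^1(n,n+1)}Z_n^{1/2},\qquad|(\psi,f)|\le C\|\psi\|_{H^1(0,\tau)}\mathcal Z_\tau^{1/2}.\tag{7}$$

Let $\bar r=r1_{[0,\tau]}$ and $y=b'*\bar r$. Then $\int_0^\tau b(t-t')dr_t=y_{t'}+b(\tau-t')r_\tau-b(t')r_0$. Since $b\in H^1$, Eqs. (6) and (7) give

$$S^{diss}_\tau=\beta\int_0^\tau h\circ dr+(y,h)+o(\mathcal Z),\qquad S^V_\tau=-(y,\nabla V)+o(\mathcal Z).\tag{8}$$

Let $y_{out}$ be the part of $y$ outside $[0,\tau]$. By the Cauchy–Schwarz inequality,

$$\|y_{out}\|_2^2\le\|b'\|_1\int_0^\tau dt\,|r_t|^2\int_{|s|\ge\min(t,\tau-t)}|b'(s)|\,ds=o(\mathcal Z).\tag{9}$$

By a *local sum* we mean $A_\tau=\sum_nY(r_{n+\cdot})$, where $Y$ is a bounded measurable $\mathbb R^2$-valued function of a finite time window of the path. The sum runs over the integer translates of the window that lie in $[0,\tau]$.

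**Lemma 2.** *There are local sums $A^{(j)}$ such that, for all $\lambda>0$ and all admissible initial conditions,*

$$\lim_{j\to\infty}\limsup_{\tau\to\infty}\tau^{-1}\ln\mathbb E\,e^{\lambda|\mathbf S_\tau-A^{(j)}_\tau|}=0.$$

*Proof.* Fix $\varepsilon>0$. Multiply $b'$ by a smooth cutoff to obtain $b'_\ell$, supported in $[-\ell,\ell]$, such that $b'-b'_\ell$ and its derivative have total mass at most $\varepsilon$. By (7), replacing $b'$ by $b'_\ell$ changes (8) by at most $C\varepsilon\mathcal Z_\tau$.

Split $(b'_\ell*\bar r,f)$, for $f=h$ or $\nabla V$, into integrals $Y_n$ over unit intervals. By (6) and (7), there is a constant $M$ such that

$$|Y_n|\le C\Big(Z_n\sum_{|j-n|\le\ell+1}R_j\Big)^{1/2}\le\frac{\varepsilon}{2\ell+3}\sum_{|j-n|\le\ell+1}Z_j+M,\tag{10}$$

where $0\le j\le\tau$ in the sums. Discarding the terms near the two ends and clipping the others at $\pm M$ therefore costs at most $\varepsilon\mathcal Z_\tau+O(1)$. What remains is a local sum.

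For $m>0$, the integral $\int_n^{n+1}h\circ dr$ is bounded by $C[(1+R_n)Z_n]^{1/2}$ and is treated in the same way. For $m=0$, Eq. (1) gives the same bound up to a martingale increment $\mathcal M_n$, with quadratic variation $\langle\mathcal M_n\rangle\le C(1+R_n)$. Set

$$G_n=\max\big(0,\;|\mathcal M_n|/\varepsilon-\langle\mathcal M_n\rangle/2\varepsilon^2\big).$$

The exponential supermartingale inequality gives $\mathbb E[e^{G_n}|\mathcal F_n]\le3$. Also $|\mathcal M_n|\le\varepsilon(G_n+Z_n)+C_\varepsilon$ by (6), so clipping works again.

Altogether $|\mathbf S_\tau-A_\tau|\le C\varepsilon(\mathcal Z_\tau+\sum_nG_n)$ for large $\tau$. Lemma 1 concludes the proof. ∎

In particular, every exponential moment of $\mathbf S_\tau$ grows at most exponentially in $\tau$.

## IV. Large deviation function

Let $\mathcal B_\delta(\mathbf s)$ be an open ball. Denote by $\overline s(\mathcal B)$ and $\underline s(\mathcal B)$ the upper and lower limits of $\tau^{-1}\ln\mathbb P(\mathbf S_\tau/\tau\in\mathcal B)$. We shall prove that, for $\delta'>\delta$,

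$$\underline s\Big(\mathcal B_{\delta'}\big(\tfrac{\mathbf s_1+\mathbf s_2}2\big)\Big)\ge\tfrac12\Big[\overline s\big(\mathcal B_\delta(\mathbf s_1)\big)+\overline s\big(\mathcal B_\delta(\mathbf s_2)\big)\Big],\tag{11}$$

even if the two sides refer to different admissible initial conditions. We first prove it for local sums and finite memory, and then remove both restrictions.

### A. Joining two trajectories

**Lemma 3.** *Let $\tilde r$ solve the same equation as $r$, with the same initial condition and $\eta$, but with an additional adapted force $u$. Let $G\ge0$ be a function of the path up to time $\tau\le\infty$ and of $\mathcal F_0$-measurable data. Then, for $k\ge2$,*

$$\mathbb E\Big[G(\tilde r);\int_0^\tau|u|^2\le\Gamma\Big]\le e^{k\Gamma/2D}\Big(\mathbb E\,G(r)^{k/(k-1)}\Big)^{1-1/k}.$$

*Proof.* Switch $u$ off when $\int|u|^2$ reaches $\Gamma$. Let $\mathcal D$ be the Girsanov density that makes $W+D^{-1/2}\int u$ a Brownian motion. Under $\mathcal D\,\mathbb P$ the path $\tilde r$ has the law of $r$, by pathwise uniqueness, and $\mathcal D^{-k}$ has mean at most $e^{k(k-1)\Gamma/2D}$. Apply Hölder's inequality. ∎

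Let $r$ and $r'$ be solutions with the same $W$, in baths $(\mu,\eta)$ and $(\mu',\eta')$. To *join* $r$ to $r'$ at time $n$, put $\tilde r=r$ before $n$ and $\tilde r=r'+\varphi$ afterwards. Here $\varphi$ is the cubic on $[n,n+1]$ with

$$\varphi_n=r_n-r'_n,\qquad\dot\varphi_n=v_n-v'_n\ \ (\text{zero if }m=0),\qquad\varphi_{n+1}=\dot\varphi_{n+1}=0,$$

and $\varphi=0$ later. Then $\tilde r$ solves the equation of $r$ with the additional force

$$u=\big[m\ddot\varphi+\gamma\dot\varphi-F(r'+\varphi)+F(r')\big]+\mu*(\tilde r-r')+(\mu-\mu')*r'+\eta'-\eta\qquad(t>n).\tag{12}$$

The bracket vanishes after time $n+1$.

### B. Baths with finite memory

Fix a local sum $A_\tau$, and an integer $\ell$ larger than its window. Suppose that $\mu$ is supported in $[0,\ell]$. Suppose also that $\eta=a*\dot B$, where $a$ is smooth and supported in $[0,\ell]$, and $B$ is a Brownian motion independent of $W$. Then

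$$\mathsf X_t=\big(r|_{[t-\ell,t]},\;v_t,\;(B_t-B_{t-s})_{0\le s\le\ell}\big)$$

is a homogeneous Markov process (omit $v_t$ if $m=0$). Let $\mathcal K_M$ be the set of states whose entries are bounded by $M$.

Take $\mathsf X,\mathsf X'\in\mathcal K_M$, drive both solutions by the same future increments of $W$ and $B$, and join them at time $0$. The force (12) vanishes after time $\ell+1$. It is bounded by a constant if $\sup_{[0,1]}|r'|\le M$. For any event $E$ that depends on the states after time $\ell+1$, Lemma 3 therefore gives

$$\mathbb P_{\mathsf X'}\Big(E,\;\sup_{[0,1]}|r|\le M\Big)\le C_{M,k}\,\mathbb P_{\mathsf X}(E)^{1-1/k}.\tag{13}$$

We now prove (11) for $A_\tau$, with the particle at rest at the origin until time $0$. Suppose that $\overline s(\mathcal B_\delta(\mathbf s_i))>-I_i$ for $i=1,2$, with $I_i$ finite. By Lemma 1 there is $K$ such that, for large $L$,

$$\sum_{n\le L}\Big(Z_n+\sup_{[n,n+1]}|B-B_n|^2\Big)\le KL$$

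outside an event of probability $e^{-(I_1+I_2+1)L}$. Fix a small $\varepsilon>0$. When this bound holds, there are integers $n_0\le\varepsilon L$ and $n_1\in[(1-\varepsilon)L,L]$ with

$$\mathsf X_{n_0},\mathsf X_{n_1}\in\mathcal K_M,\qquad\sup_{[n_0,n_0+1]}|r|\le M,$$

where $M$ does not depend on $L$.

Choose a large $L$ with $\mathbb P(A_L/L\in\mathcal B_\delta(\mathbf s_i))\ge e^{-I_iL}$. One non-random pair $(n_0,n_1)$ carries at least a fraction $1/[2(L+1)^2]$ of this probability. Since $Y$ is bounded, discarding the times outside $[n_0+\ell+1,n_1]$ changes the average by $O(\varepsilon)$. Condition at time $n_0$ and apply (13). This yields arbitrarily large integers $L_i=n_1-n_0$ such that

$$\inf_{\mathsf X\in\mathcal K_M}\mathbb P_{\mathsf X}\Big(\mathsf X_{L_i}\in\mathcal K_M,\;A_{L_i}/L_i\in\mathcal B_{\delta+C\varepsilon}(\mathbf s_i)\Big)\ge\exp\Big[-\frac k{k-1}(I_i+C\varepsilon)L_i\Big].$$

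Fill the first half of $[0,\tau]$ with blocks of length $L_1$ and the second half with blocks of length $L_2$. The initial state lies in $\mathcal K_M$ with positive probability, and the lower bounds multiply by the Markov property. Windows that straddle two blocks change the average by $O(\ell/L_i)$. Letting $\tau\to\infty$, and then taking $\varepsilon$ small and $k$ large, gives (11).

### C. General baths

Enlarge $\mathcal F_0$ so that $\eta=a_0*\dot B$ with $\hat a_0=\sqrt{\hat\nu_s}$. The function $\hat a_0$ is continuous, square integrable and vanishes at infinity. Hence there is a smooth, real, compactly supported $a$ with $\|\hat a-\hat a_0\|_\infty+\|\hat a-\hat a_0\|_2$ as small as we wish.

Put $\eta'=a*\dot B$ and $\mu'=\mu1_{[0,\ell]}$, with $\ell$ large. After a time translation of $B$, this bath is of the type just studied. Let $r'$ be its solution started from rest, and let $r$ be an admissible solution of (1) with the same $W$.

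We claim that, given $k$, every sufficiently fine approximation satisfies

$$\mathbb P\big(A_\tau(r')/\tau\in\mathcal B_\delta\big)\le e^{\tau/k}\,\mathbb P\big(A_\tau(r)/\tau\in\mathcal B_{\delta+1/k}\big)^{1-1/k}+e^{-k\tau}\tag{14}$$

for concentric balls and large $\tau$. The same holds with $r$ and $r'$ exchanged.

To see this, let $\Pi=\int_0^\infty\big(|\mu|*(|r|1_{t<0})\big)^2dt$. Outside an event of probability $e^{-k\tau}$,

$$\mathcal Z_\tau+\mathcal Z'_\tau\le K\tau,\qquad\Pi\le\varepsilon\tau,\qquad\int_0^\tau|\eta-\eta'|^2\le\varepsilon\tau .$$

The first bound is Lemma 1, and $K$ does not depend on the approximation or on $\varepsilon$. The second holds because $\Pi$ has all exponential moments (Appendix A). The third follows from Eq. (A1) when the approximation is fine enough. We also require $\|\mu-\mu'\|^2\le\varepsilon$, where $\|\cdot\|$ is the total variation.

When these bounds hold, some $n\le\varepsilon\tau$ has $Z_n+Z'_n\le K/\varepsilon$. Join the two paths at that time. The bracket in (12) is then bounded independently of $\tau$. By (6) and Hölder's inequality,

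$$\sum_{j\le n}(R_j+R'_j)\le C(n+1)^{1-2/q}(K\tau)^{2/q}.$$

Young's convolution inequality now gives $\int_n^\tau|u|^2\le C_K\varepsilon^{1-2/q}\tau$ for large $\tau$. Moreover $|A_\tau(\tilde r)-A_\tau(r')|\le C\varepsilon\tau$.

Apply Lemma 3 for each fixed $n$, sum over $n\le\varepsilon\tau$, and take $\varepsilon$ small. This proves (14). The same estimates hold with the roles exchanged.

Use (14) on the two sides of (11), with one approximation for both initial conditions, and let $k\to\infty$. This proves (11) for every local sum in the original bath. By Lemma 2 and Chebyshev's inequality, it then holds for $\mathbf S_\tau$.

### D. The large deviation principle

Taking $\mathbf s_1=\mathbf s_2$ in (11) shows that

$$-I(\mathbf s):=\lim_{\delta\to0}\overline s(\mathcal B_\delta(\mathbf s))=\lim_{\delta\to0}\underline s(\mathcal B_\delta(\mathbf s)),$$

independently of the initial condition. The function $I$ is lower semicontinuous and, by (11), midpoint convex. It is therefore convex.

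We now use standard results from Ref. [10]. Equality of the two limits implies the weak large deviation principle (Theorem 4.1.11). The exponential moments in Lemma 2 give exponential tightness, so the principle is full and $I$ is good (Lemma 1.2.18). For a good convex rate function with all exponential growth rates finite, $\phi$ exists and is Legendre dual to $I$ (Theorem 4.5.10). This proves Theorem 1, except for (4).

## V. Time reversal and the fluctuation relation

Since $\phi$ does not depend on the initial condition, we may choose a convenient one. Take a vanishing history, and let $x_0$ have density proportional to $e^{-\beta H}$, independently of $\eta$. Let $(\Theta r)_t=r_{\tau-t}$.

### A. The probability of a trajectory

Put $\xi=\gamma\dot r$ if $m=0$ and $\xi=m\ddot r$ if $m>0$. As a reference measure, let $x_0$ have Lebesgue distribution and let $\xi$ be a white noise of strength $D$. This measure is $\Theta$-invariant.

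Let $\mu_\pm$ be the even and odd parts of $\mu$, so that $2\mu_-=f_s'$. The total noise in (1) is $\rho=\rho_++\rho_-$, where

$$\rho_+=m\ddot r-F(r)+\mu_+*\bar r,\qquad\rho_-=\gamma\dot r+\mu_-*\bar r$$

are respectively even and odd under $\Theta$. Let $\mathsf a=\xi-\rho$, which is a continuous adapted function.

Given $\eta$, the solution does not explode, and Girsanov's formula gives its density with respect to the reference measure:

$$\text{const}\times\exp\Big[-\beta H(x_0)+\frac1D\int_0^\tau\mathsf a\cdot\xi\,dt-\frac{\|\mathsf a\|^2}{2D}\Big]\exp\Big[\frac{(\eta,\rho)}D-\frac{\|\eta\|^2}{2D}\Big].$$

The stochastic integrals here are Itô integrals.

Let $\mathsf N\ge0$ be the operator with kernel $\nu_s(t-t')$ on $L^2(0,\tau)$. Average over $\eta$ in the eigenbasis of $\mathsf N$. The last factor becomes a constant times $\exp\frac12(\rho,\mathsf K\rho)$, where $\mathsf K=D^{-1}-(D+\mathsf N)^{-1}$ is trace class and commutes with $\Theta$.

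The operator $\mathsf N$ maps $L^2$ into $H^1$, with a norm bounded uniformly in $\tau$. Also

$$\mathsf N\dot r=\nu_s'*\bar r+r_\tau\nu_s(\cdot-\tau)-r_0\nu_s\in H^1.\tag{15}$$

Thus $\mathsf K\rho_-\in H^1$, and $(\rho_+,\mathsf K\rho_-)$ is defined path by path.

Convert $\int\mathsf a\cdot\xi$ to Stratonovich form. The correction is even under $\Theta$: it is a constant if $m>0$, and a constant plus a multiple of $\int\operatorname{div}F\,dt$ if $m=0$. Keeping the odd terms, we find the logarithm of the ratio between the densities of $r$ and $\Theta r$:

$$\Sigma_\tau=\beta[H]_0^\tau-\frac2D(\rho_+,\rho_-)+2(\rho_+,\mathsf K\rho_-)=\beta[H]_0^\tau-(\rho_+,w),\qquad(D+\mathsf N)w=2\rho_-.\tag{16}$$

This formula is exact for finite $\tau$.

### B. Identification with the entropy production

Write $w=\beta\dot r+y-y_1$. The derivative of (2), together with (15), gives

$$(D+\mathsf N)y_1=\beta\big[r_\tau\nu_s(\cdot-\tau)-r_0\nu_s\big]-\nu_s*y_{out}=:\mathcal R.$$

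By (6) and (9), $\|\mathcal R\|^2_{H^1}=o(\mathcal Z)$. Since $\|y_1\|_2\le\|\mathcal R\|_2/D$ and $Dy_1=\mathcal R-\mathsf Ny_1$, also $\|y_1\|^2_{H^1}=o(\mathcal Z)$. Hence $(\rho_+,y_1)=o(\mathcal Z)$ by (7).

Next, $(m\ddot r-F,\dot r)=[H]_0^\tau-\int h\circ dr$. The energy terms in (16) therefore cancel exactly. With (8) we obtain

$$\Sigma_\tau=S_\tau-\beta(\mu_+*\bar r,\dot r)-(m\ddot r,y)-(\mu_+*\bar r,y)+o(\mathcal Z).$$

We check that the three remaining pairings are $o(\mathcal Z)$. For an even kernel $k=k_0\delta+k_1$, with $k_0$ a number and $k_1$ integrable,

$$(k*\bar r,\dot r)=\Big[\tfrac12k_0|r|^2+r\cdot(k_1*\bar r)\Big]_0^\tau=O\big(\max_{n\le\tau}R_n\big).$$

If $k_1'$ is integrable, this follows by parts, because $k_1'$ is odd. If $m>0$ it extends to all integrable $k_1$ by approximation.

- The choice $k=\mu_+$ bounds the first pairing.
- The second equals $m[v\cdot y]_0^\tau-m(b''*\bar r,\dot r)$. The boundary part is at most $C(\mathcal Z_\tau\max R_n)^{1/2}$, and the choice $k=b''$ bounds the rest.
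- The third would vanish if integrated over the whole line, since $\mu_+$ is even and $b'$ is odd. It is therefore at most $C\mathcal Z_\tau^{1/2}\|y_{out}\|_2$.

We conclude that $\Sigma_\tau=S_\tau+o(\mathcal Z)$.

Both components of (3) are odd under $\Theta$, so $\mathbb E\,e^{\boldsymbol\lambda\cdot\mathbf S_\tau}=\mathbb E\,e^{-\boldsymbol\lambda\cdot\mathbf S_\tau-\Sigma_\tau}$. By Hölder's inequality and the continuity of $\phi$, a term $o(\mathcal Z)$ does not change the growth rate. Hence $\phi(-\lambda_1,-\lambda_2)=\phi(1+\lambda_1,1+\lambda_2)$, and Legendre duality gives the relation for $I$. Theorem 1 is proved. ∎

## VI. Positivity of the entropy production

If $b=0$ and $h$ is a gradient, $S_\tau$ is a boundary term and $\sigma_+=0$. To prove the rest of Theorem 2, let $r$ be stationary and put

$$\tilde S_\tau=\beta\int_0^\tau h\circ dr+(y,F)=S_\tau+o(\mathcal Z).$$

For a smooth compactly supported $\psi$, define

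$$\Delta_\psi=\beta\int\big[h(r+\psi)\circ d(r+\psi)-h(r)\circ dr\big]+\int\big[F(r+\psi)\cdot b'*(r+\psi)-F(r)\cdot b'*r\big]dt,$$

with integrals over the whole line. This variable is integrable by Lemma 1.

### A. A local decrease of the entropy production implies $\sigma_+>0$

Suppose that $\mathbb P(\Delta_\psi<0)>0$ for some $\psi$. Choose $\ell$ with $\operatorname{supp}\psi\subset(-\ell,\ell)$, and an event $E$ determined by $r|_{[-\ell,\ell]}$, such that this piece of path is uniformly bounded on $E$ and $\mathbb E[\Delta_\psi;E]=-c_0<0$.

Divide $[0,\tau]$ into $J$ blocks of length $2L$. Translate $\psi$ and $E$ to their midpoints, obtaining $\psi_j$ and $E_j$. Let

$$r^*=r+\sum_je_j1_{E_j}\psi_j,$$

where the $e_j$ are independent Bernoulli variables of mean $\varepsilon$. Since $b'$ is integrable,

$$\mathbb E\tilde S_\tau(r^*)\le\mathbb E\tilde S_\tau(r)-J\big(c_0\varepsilon-o_L(1)\big),\tag{17}$$

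where $o_L(1)\to0$ as $L\to\infty$, uniformly in $J$.

We next bound the relative entropy of $(\eta,r^*)$ with respect to $(\eta,r)$. Condition on $\eta$ and on everything before block $j$. Let $P_j$ and $Q_j$ be the laws of $r$ and $r^*$ in this block, and let $P_j^*$ be the law of the solution whose history is $r^*$. By the chain rule and convexity, the relative entropy is at most $\sum_j\mathbb E\operatorname{Ent}(Q_j|P_j^*)$.

Adding $\psi_j$ to the path requires the force

$$u=m\ddot\psi_j+\gamma\dot\psi_j+\mu*\psi_j-F(r+\psi_j)+F(r).\tag{18}$$

Its $L^2$ norm is bounded on $E_j$, uniformly in $L$. By Lemma 3 with $k=2$, the translate of $P_j|_{E_j}$ has a density bounded in $L^2(P_j)$. Therefore

$$\operatorname{Ent}(Q_j|P_j)\le\|dQ_j/dP_j-1\|^2_{L^2(P_j)}\le C\varepsilon^2.$$

The equations for $P_j$ and $P_j^*$ differ by the memory of the earlier bumps. Under the conditioning this is a non-random force, of $L^2$ norm at most $C|\mu|([L-\ell,\infty))$. The entropy inequality and Girsanov's formula give

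$$\operatorname{Ent}(Q_j|P_j^*)\le2\operatorname{Ent}(Q_j|P_j)+\ln\int\frac{dP_j}{dP_j^*}dP_j\le2C\varepsilon^2+o_L(1).$$

By Theorem 1, $\ln\mathbb E\,e^{-\tilde S_\tau}=o(\tau)$. The entropy inequality thus yields

$$-\mathbb E\tilde S_\tau(r^*)\le J\big(2C\varepsilon^2+o_L(1)\big)+o(\tau).$$

Combining this with (17) and letting $J\to\infty$, we get $2L\sigma_+\ge c_0\varepsilon-2C\varepsilon^2-o_L(1)$. The right side is positive if $\varepsilon$ is small and then $L$ is large.

### B. Absence of such a decrease implies equilibrium

Suppose instead that $\Delta_\psi\ge0$ almost surely for every $\psi$. Then the first variation vanishes. With $\Omega=(\nabla h)^T-\nabla h$, this reads

$$\beta\,\Omega(r)\circ dr+\big[\nabla F(r)^T(b'*r)-b'*F(r)\big]dt=0.\tag{19}$$

If $m=0$, the quadratic variation of (19) shows that $\Omega(r_t)=0$. If $m>0$, the bracket has locally finite variation, so the quadratic variation of $\Omega(r_t)v_t$ gives the same conclusion.

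For $\psi$ supported in $(0,\infty)$, the force (18) is square integrable. By Lemma 3, every almost sure property of $r$ then holds for $r+\psi$. In particular $\Omega\equiv0$, so $h$ is a gradient.

Now evaluate the bracket in (19) at $t=0$, for both $r$ and $r+\psi$, and subtract:

$$\int_0^\infty b'(s)\big[\nabla F(r_0)^T\psi_s-F(r_s+\psi_s)+F(r_s)\big]ds=0.$$

By separability this holds almost surely for all $\psi$ at once. If $b'(s)\ne0$ for some $s>0$, let $\psi$ approximate a constant vector $e$ on a short interval around $s$. We get $F(r_s+e)-F(r_s)=\nabla F(r_0)^Te$ for every $e$. Then $F$ is affine, contradicting (H1). Hence $b'=0$ and so $b=0$. Theorem 2 is proved. ∎

## VII. A driven particle in a quartic potential

We turn to the model (5), with $\|\mu\|=2\gamma_s<1$. Let $\mathcal N(z)=|z|^2z$. Stationary correlations satisfy $\mathbb E\,r_t\cdot r_0=\mathbb E\,r_{-t}\cdot r_0$, so the harmonic force does not contribute to the mean of (8):

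$$\sigma_+^V=-\chi\,\mathcal Q(z),\qquad\mathcal Q(z)=\operatorname{Re}\mathbb E\big[\overline{\mathcal N(z_0)}\,(b'*z)_0\big].$$

### A. Expansion in the anharmonicity

Let $z^0=G*\rho$ be the stationary solution at $\chi=0$ with the same complex noise $\rho$. The kernel $G$ is causal and integrable. With $l=1/(1+\omega^2)$, its transform and the spectrum $\mathcal C$ of $z^0$ are

$$\hat G=\Big[1-i\alpha+i\omega\Big(1+\frac{\gamma_s}{1+i\omega}\Big)\Big]^{-1},\qquad\mathcal C=2\hat\nu\,|\hat G|^2,\qquad\hat\nu=2(1+\gamma_sT_sl).$$

Since $\mathcal N$ is the gradient of a convex function,

$$\frac d{dt}|z-z^0|\le-|z-z^0|+|\mu|*|z-z^0|+\chi|z^0|^3.$$

Integrating and using stationarity and $\|\mu\|<1$, we find $z-z^0=O(\chi)$ in every $L^p$. Substituting in $z=z^0-\chi G*\mathcal N(z)$ gives

$$z=z^0-\chi G*\mathcal N(z^0)+O(\chi^2)$$

in every $L^p$. Decompose $\mathcal N(z^0)=2\,\mathbb E|z^0_0|^2\,z^0+{:}\mathcal N{:}$, where the last term is Wick ordered. The form $\mathcal Q$ vanishes on stationary circular Gaussian processes. Hence only ${:}\mathcal N{:}$ contributes to $\mathcal Q$ at order $\chi$.

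Set $\omega_4=\omega_1+\omega_2-\omega_3$. For a function $f$ of frequency write $f_i=f(\omega_i)$ and $\Delta f=f_1+f_2-f_3-f_4$. Let $\kappa=\omega\hat b(\omega)$. Insert $-G*{:}\mathcal N{:}$ in each of the four factors of $\mathcal Q$. Each insertion has two Wick pairings, and their sum is

$$\mathcal Q(z)=-2\chi\int\frac{d^3\omega}{(2\pi)^3}\,\mathcal C_1\mathcal C_2\mathcal C_3\,\Delta\kappa\,\operatorname{Im}\hat G_4+O(\chi^2).$$

Now $\operatorname{Im}\hat G=-\mathcal C\tilde\kappa/4$, where $\tilde\kappa=\omega/T(\omega)-2\alpha/\hat\nu$. By symmetry we may replace $\tilde\kappa_4$ by $-\Delta\tilde\kappa/4$. Thus

$$\sigma^V_+=\frac{\chi^2}8[\![\Delta\kappa\,\Delta\tilde\kappa]\!]+O(\chi^3),\qquad[\![\,\cdot\,]\!]=\int\frac{d^3\omega}{(2\pi)^3}\,\mathcal C_1\mathcal C_2\mathcal C_3\mathcal C_4\,(\,\cdot\,).\tag{20}$$

### B. Failure of the separate relations

Put $\epsilon=T_s-1$ and $l_*=\gamma_sl/(1+\gamma_sT_sl)$. Then $\kappa=-\epsilon\,\omega l_*$ and $\tilde\kappa=\omega-\alpha+\kappa+\alpha T_sl_*$. As $\gamma_s\to0$, dominated convergence gives

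$$\gamma_s^{-2}[\![\Delta\kappa\,\Delta\tilde\kappa]\!]\to\epsilon^2[\![(\Delta(\omega l))^2]\!]_0-\epsilon\,\alpha T_s[\![\Delta(\omega l)\,\Delta l]\!]_0 ,\tag{21}$$

where the subscript means that $\mathcal C=4/[1+(\omega-\alpha)^2]$. Appendix B shows that

$$[\![\Delta(\omega l)\,\Delta l]\!]_0=-64\operatorname{Im}\frac1{(2+i\alpha)^3(4+i\alpha)^2}.\tag{22}$$

For $0<\alpha\le1$ the argument of the denominator lies in $(0,2)$, so (22) is positive. Hence (21) is negative for small $\epsilon>0$. It follows that $\sigma^V_+<0$ for parameters chosen as in Theorem 3. By Theorem 2, $\sigma^{diss}_+=\sigma_+-\sigma^V_+>0$.

A fluctuation relation for $S^V$ would give $\phi(0,1)=0$ and hence, by Jensen's inequality, $\sigma^V_+\ge0$. So it fails. No subtraction of a term with mean $o(\tau)$ can restore it.

Jensen's inequality also gives $I(\sigma^{diss}_+,\sigma^V_+)=0$. The rate function $I^{diss}(s)=\inf_{s'}I(s,s')$ therefore vanishes at $\sigma_+^{diss}$, while (4) implies

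$$I^{diss}(-\sigma^{diss}_+)\le\sigma^{diss}_++\sigma^V_+<\sigma_+^{diss}.$$

This violates the relation at $p=1$, and Theorem 3 is proved. ∎

## VIII. Conclusions

### A. Summary of results

1. After one total derivative is removed, the entropy production weighted by $1/T(\omega)$ obeys a global fluctuation theorem. The rate function is the same for all stationary states and all admissible transients.

2. Under (H1) and (H2), any frequency dependence of the temperature produces entropy. At $h=0$, $S^V$ satisfies the relation by itself, with a positive mean whenever $T(\omega)$ is not constant.

3. In a driven system the separate relations can both fail. The conjecture of Ref. [2] is true if "uncorrelated" is read as independent on the exponential scale. Indeed, if $\phi=\phi_1(\lambda_1)+\phi_2(\lambda_2)$, then (4) at $\lambda_2=1/2$ gives $\phi_1(\lambda)=\phi_1(1-\lambda)$. Theorem 3 shows that some such hypothesis is necessary. It concerns small parameters, not the values simulated in Ref. [2].

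Our proofs require a white component in the noise, superquadratic confinement and a prescribed bath with integrable memory. We have not treated non-integrable noise correlations or self-consistent glassy baths, and we do not claim that $\phi$ is differentiable.

### B. Discussion

The functional (3), and the formal cancellations behind Section V, are due to Ref. [2]. They follow the trajectory-ratio approach of Ref. [4]. The explanation of $S^V$ as an energy flow between frequencies also appears in Ref. [2], and Eq. (20) makes it quantitative.

Among rigorous results, Rey-Bellet and Thomas [6] proved a local fluctuation theorem for anharmonic chains with Markovian reservoirs. Jakšić, Pillet and Shirikyan [11] obtained a global one for harmonic networks. Nonlinear diffusions were treated by Bertini and Di Gesù [7], by Raquépas [8] and, most recently, by Ge [9], who proved a full large deviation principle with unbounded coefficients. All these processes are Markovian. Cuneo, Jakšić, Pillet and Shirikyan [12] treated non-Markovian measures on finite alphabets under decoupling hypotheses; see also their monograph [13]. To our knowledge, Theorem 1 is the first global fluctuation theorem for a nonlinear Langevin equation in a non-equilibrium bath with general memory.

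Exponential kernels can be represented by auxiliary Markov variables [14]. The entropy production of the enlarged system involves those variables, and generally differs from that of the observed particle [15]. For active Ornstein–Uhlenbeck noise, Dabelow, Bo and Eichhorn [16] and Caprini et al. [17] computed trajectory ratios and entropy production. Equation (16) is a general-kernel version of such formulas. The contrast between harmonic and anharmonic traps for that noise was studied in Refs. [18,19], while Theorem 2 covers every bath satisfying (H2).

The block argument of Section IV is the Ruelle–Lanford method [10,12]. Joining paths by a change of measure follows the idea of Arnaudon, Thalmaier and Wang [20]. The implication from zero entropy production to reversibility has a precedent for Gibbsian dynamics in Ref. [21].

## Appendix A: Moment bounds and stationary states

**Gaussian bound.** Suppose that each component of $\eta$ has variance $\nu_0$ and spectral density at most $\nu_*$. The covariance operator on $[0,\tau]$ has norm at most $\nu_*$ and trace $d\nu_0\tau$. Diagonalizing it gives

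$$\mathbb E\exp\Big(\theta\int_0^\tau|\eta|^2\Big)\le e^{2\theta d\nu_0\tau}\qquad\text{for }0\le\theta\le1/(4\nu_*).\tag{A1}$$

**History.** Put $\pi_j=\int_j^{j+1}\big(|\mu|*(|r|1_{t<0})\big)^2dt$. Then

$$\Pi=\sum_{j\ge0}\pi_j\le\|\mu\|\int_0^\infty|\mu|([s,\infty))\,|r_{-s}|^2ds.$$

The weight is integrable and $q>2$. By Jensen's inequality and admissibility, $\Pi$ has all exponential moments.

**Proof of Lemma 1.** Take $\Psi=V+C_0$ if $m=0$, and $\Psi=H+\varepsilon_0m\,r\cdot v+C_0$ if $m>0$. For $\varepsilon_0$ small and $C_0$ large, $\Psi$ is comparable to $\Phi$, and $\Psi\le CU$.

In Itô's formula the leading drift is $-|\nabla V|^2/\gamma$ if $m=0$, and $-(\gamma-\varepsilon_0m)|v|^2-\varepsilon_0r\cdot\nabla V$ if $m>0$. By (H1) and Young's inequality,

$$d\Psi\le\big(-cU+C+C|\eta-\mu*r|^2\big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le CU\,dt.$$

Multiply by $e^{c(t-n)}$, with a smaller $c$. Use part of the term $-cU$ to subtract a multiple of the quadratic variation from the martingale. For $t\in[n,n+1]$ we obtain

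$$e^{c(t-n)}\Psi_t+c\int_n^tU\le\Psi_n+G_n+C\int_n^{n+1}\big(1+|\eta|^2+|\mu*r|^2\big),$$

where $G_n\ge0$ is the supremum of the compensated martingale. The exponential martingale inequality gives $\mathbb P(G_n>s\,|\,\mathcal F_n)\le e^{-cs}$.

Let $\mathcal E_n=\sup_{[n,n+1]}\Psi+\int_n^{n+1}U$. Iterating the last inequality yields

$$\mathcal E_n\le C\sum_{j=0}^ne^{-c(n-j)}\Big[1+\Psi_01_{j=0}+G_j+\int_j^{j+1}\big(|\eta|^2+|\mu*r|^2\big)\Big].$$

The memory term obeys

$$\int_j^{j+1}|\mu*r|^2\le2\pi_j+\sum_{i=0}^jw_{j-i}(\varepsilon\mathcal E_i+C_\varepsilon),\qquad w_i=2\|\mu\|\,|\mu|([i-1,i+1]).$$

For small $\varepsilon$, this linear convolution inequality is solved by a Neumann series. Hence there is a non-random summable sequence $\vartheta_n\ge0$ such that

$$Z_n\le\sum_{j=0}^n\vartheta_{n-j}\Big[1+\Psi_01_{j=0}+\pi_j+G_j+\int_j^{j+1}|\eta|^2+\sup_{[j,j+1]}|W-W_j|^2\Big].\tag{A2}$$

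The coefficients of (1) are locally Lipschitz, so a unique local solution exists. Applied up to exit times from balls, the same estimate excludes explosion.

Jensen's and Hölder's inequalities applied to (A2) give the first bound of Lemma 1. For the second, sum (A2) over $n$ and use Hölder's inequality, (A1), and successive conditioning for the $G_j$. The bath enters the constants only through the quantities listed in the lemma. ∎

**Existence of a stationary state.** Start from rest. Lemma 1 and Eq. (1) bound the moments of a Hölder norm of $x$ on unit intervals, uniformly in time. The time-averaged laws of $r$, $\eta$ and the increments of $W$ are therefore tight, and any limit is stationary.

The limit satisfies the integrated form of (1), because the tail of $\mu*r$ is uniformly small in mean. The independence of the future increments of $W$ from $\eta$ and from the past is preserved under weak limits.

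**Admissibility.** For any stationary state, apply (A2) starting at time $-n$. The term $\vartheta_n\Psi_{-n}$ tends to zero in probability. The history contribution $\sum_j\vartheta_{n-j}\pi_j$ tends to zero in mean, since $\mathbb E\pi_j$ is summable. The remaining terms have a uniformly bounded exponential moment. Fatou's lemma gives $\mathbb E\,e^{\theta Z_0}<\infty$ for some $\theta>0$.

## Appendix B: Evaluation of the frequency integral

Let $P=1/(1+i\omega)=l-i\omega l$, so that $\operatorname{Im}(\Delta P)^2=-2\,\Delta l\,\Delta(\omega l)$. Shift all frequencies by $\alpha$ and put $s=1+i\alpha$. The spectrum becomes the transform of $2e^{-|t|}$, and $P$ becomes $1/(s+i\omega)$.

Let $A$ be the convolution of $e^{-|t|}$ with $e^{-st}1_{t>0}$:

$$A(t)=\frac{e^t}{s+1}\quad(t<0),\qquad A(t)=\frac{e^{-t}}{s-1}-\frac{2e^{-st}}{s^2-1}\quad(t>0).$$

Expanding $(\Delta P)^2$ and passing to the time domain gives $[\![(\Delta P)^2]\!]_0=16\,(4J_1+4J_2-8J_3)$, where

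$$J_1=\int_0^\infty te^{-st}\,\frac{3e^{-t}-e^{-3t}}4\,dt=\frac3{4(s+1)^2}-\frac1{4(s+3)^2},$$

$$J_2=\int A(t)^2e^{-2|t|}dt=\frac1{4(s+1)^2}+\frac{s^2+8s+11}{4(s+1)^3(s+3)},$$

$$J_3=\int A(t)A(-t)e^{-2|t|}dt=\frac{s+5}{2(s+1)^2(s+3)}.$$

In $J_1$ we used $e^{-|t|}*e^{-3|t|}=(3e^{-|t|}-e^{-3|t|})/4$. Over a common denominator,

$$4J_1+4J_2-8J_3=\frac8{(s+1)^3(s+3)^2},$$

which gives (22).
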